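\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mm}{{\cal M}}
\newcommand{\RR}{\mathbb R}
\newcommand{\nil}{Nil_3}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}

\title{Mean convex translators of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study the complete mean convex surfaces of the three-dimensional Heisenberg group that translate vertically under the mean curvature flow. We assume no symmetry and allow any of the canonical metrics. The convexity theorem of Spruck and Xiao is known to fail in this space. We prove that it becomes true when the Gauss curvature is replaced by the Jacobian of the left invariant Gauss map: this Jacobian is nonnegative, and it vanishes only on vertical planes and tilted grim reapers. We then classify all the translators of this class that are not entire graphs. They are the vertical planes, the tilted grim reapers and a new family of $\Delta$-wings, exactly one for each width larger than that of the untilted grim reaper. For entire graphs we show that the Gauss map is a diffeomorphism onto a hemisphere.}

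\section{Introduction}

Let $V$ be a Killing field of a Riemannian three-manifold. A surface $\mm$ with unit normal $\nu$ and mean curvature $H$ evolves under the mean curvature flow by the isometries generated by $V$ when
\begin{equation}\label{trasl}
H=\langle\nu,V\rangle .
\end{equation}
For a constant field in $\RR^3$ these surfaces are the \emph{translators}, which model type II singularities of the flow \cite{HuSi}.

The complete mean convex translators of $\RR^3$ are all known. The key result is the theorem of Spruck and Xiao \cite{SX} that they are convex. Wang \cite{Wa} had proved that a convex translator which is not the bowl solution lies in a slab; see also \cite{Sh} for the possible domains of complete graphs. Bourni, Langford and Tinaglia \cite{BLT} and Hoffman, Ilmanen, Mart\'{\i}n and White \cite{HIMW} constructed a strictly convex translator, the \emph{$\Delta$-wing}, over each strip of width larger than $\pi$. Its uniqueness, proved in \cite{HIMW}, completed the classification.

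We consider the same problem in the Heisenberg group $\nil$, that is $\RR^3$ with one of the left invariant metrics
$$
\bar g_\lambda=dx^2+dy^2+\lambda\Big(dz+\frac{y\,dx-x\,dy}{2}\Big)^2,\qquad\lambda>0 .
$$
A \emph{vertical translator} is a connected, two-sided, immersed surface satisfying \eqref{trasl} with $V=\lambda^{-1/2}\partial_z$. It is \emph{mean convex} if $H\geq0$ for a choice of $\nu$. Every translating graph $z=u(x,y)$ is mean convex. Pipoli \cite{Pi} classified the vertical translators invariant under a one-parameter group of isometries, and Bueno \cite{Bu} recently studied the invariant solutions of $H=\langle\nu,V\rangle+\mathrm{const}$. Pipoli's list contains a bowl solution and the \emph{tilted grim reapers} $z=\frac{xy}2+cx+\gamma(y)$, which are complete graphs over strips of width
$$
\Delta_{\lambda,c}=\frac{2}{\sqrt\lambda}\sqrt{1+\lambda c^2}\,\sinh\frac{\pi\sqrt\lambda}{2}.
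$$
We use this name also for $c=0$, and for the images of these surfaces under left translations and horizontal rotations.

To our knowledge, the literature contains no classification in $\nil$ without symmetry. Three of the Euclidean tools are missing. As observed in \cite{Pi}, the tilted grim reapers are not convex, so the statement of \cite{SX} is false. Next, $V$ is not a gradient, so translators cannot be treated as minimal surfaces of Ilmanen's conformal metric \cite{Il}. Finally, there are no reflections in vertical planes.

Our first theorem identifies the form of convexity that holds. The \emph{left invariant Gauss map} is the map to $\mathbb S^2$ given by the components of $\nu$ in the standard left invariant orthonormal frame. For a graph, its Jacobian is a positive multiple of $u_{xx}u_{yy}-u_{xy}^2+\frac14$.

\begin{Theorem}\label{main 1}
Let $\lambda>0$ and let $\mm$ be a complete mean convex vertical translator of $(\nil,\bar g_\lambda)$, other than a vertical plane. Then:
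\begin{itemize}
\item[1)] $\mm$ is the graph of a function $u$ over a convex domain, and
\begin{equation}\label{convex}
u_{xx}u_{yy}-u_{xy}^2\geq-\frac14;
\end{equation}
\item[2)] if equality holds at one point, then $\mm$ is a tilted grim reaper.
\end{itemize}
Conversely, every $2$-jet satisfying the translator equation and \eqref{convex} is the $2$-jet of a complete translating graph.
\end{Theorem}

We call \emph{$\Delta$-wing} a complete translating graph over a strip which is not a tilted grim reaper.

\begin{Theorem}\label{main 2}
Let $\lambda>0$. A strip carries a $\Delta$-wing if and only if its width is larger than $\Delta_{\lambda,0}$. In this case:
\begin{itemize}
\item[1)] the $\Delta$-wing is unique up to the left translations preserving the strip, and it is invariant under the rotation by $\pi$ about a vertical line;
\item[2)] at its two ends it is asymptotic to the two tilted grim reapers defined on the same strip;
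\item[3)] its Gauss map is a diffeomorphism onto the region of the upper hemisphere between the Gauss images of these two surfaces.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{main 3}
Let $\lambda>0$. A complete mean convex vertical translator of $(\nil,\bar g_\lambda)$ is one of the following:
\begin{itemize}
\item[1)] a vertical plane;
\item[2)] a tilted grim reaper;
\item[3)] one of the $\Delta$-wings of Theorem \ref{main 2};
\item[4)] an entire graph whose Gauss map is a diffeomorphism onto the open upper hemisphere. In particular $H$ tends to zero at infinity.
\end{itemize}
\end{Theorem}

Thus the convexity theorem of Spruck and Xiao, the slab dichotomy of Wang and the classification over strips of \cite{HIMW} all have counterparts in $\nil$, for every $\lambda$. The complete mean convex vertical translators contained in a vertical half-space are completely classified. We do not classify the entire graphs of part $4)$.

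Our proof of Theorem \ref{main 1} does not use the Simons identity, on which \cite{SX} is based. For entire \emph{minimal} graphs of $\nil$ the analogous sign property comes from the harmonicity of the Gauss map and from Lorentzian geometry \cite{Da,FM,Ma}, and we do not use these tools either. We show instead that a complete translator cannot have second order contact with a Scherk-type translator over a quadrilateral. If \eqref{convex} failed, a continuity argument would then give Scherk-type translators violating it, inscribed in larger and larger discs. Comparing these with the grim reapers leads to a contradiction.

Second order comparison with Scherk's surface is an idea of Finn and Osserman \cite{FO}. The count of tangencies goes back to Rad\'o (see \cite{HMW2}), and the analysis of infinite boundary values to Jenkins and Serrin \cite{JS}. Scherk-type translators of $\RR^3$ were constructed in \cite{HMW1}. In the proof of Theorem \ref{main 2} we borrow from \cite{HIMW} the approximation by long rectangles and the comparison of two wings over shifted strips.

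Section 2 contains the basic estimates. In Section 3 we use the tilted grim reapers to introduce coordinates on the target of the Gauss map. Scherk-type surfaces are studied in Section 4, and Theorem \ref{main 1} is proved in Section 5. Sections 6 and 7 contain the proofs of Theorems \ref{main 2} and \ref{main 3}.

\section{Preliminaries}

\subsection{Graphs in $\nil$}

Put $\tau=\sqrt\lambda/2$ and use $\sqrt\lambda\,z$ as the new vertical coordinate. The metric becomes $dx^2+dy^2+(dz+\tau(y\,dx-x\,dy))^2$, with orthonormal frame
$$
\partial_x-\tau y\partial_z,\qquad\partial_y+\tau x\partial_z,\qquad V=\partial_z .
$$
Let $\Pi(x,y,z)=(x,y)$. For a graph $z=u(x,y)$ we define the \emph{slope} $G=G_u$ and the function $W$ by
$$
G=(\alpha,\beta)=(u_x+\tau y,\;u_y-\tau x),\qquad W=\sqrt{1+|G|^2}.
$$
The Gauss map is $\nu=(-\alpha,-\beta,1)/W$, and $H=\mathrm{div}(G/W)$. Hence the slope of a translator satisfies
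\begin{equation}\label{system}
\alpha_y-\beta_x=2\tau,\qquad \mathrm{div}\frac GW=\frac1W=H .
\end{equation}
The second equation is equivalent to
\begin{equation}\label{pde}
a^{ij}(G)\,u_{ij}=1,\qquad a(G)=I-\frac{G\otimes G}{W^2}.
\end{equation}
A \emph{solution} is a smooth solution of \eqref{pde} on a connected open set. Solutions are real analytic, and the comparison principle holds for \eqref{pde}. We set
$$
J=\det DG=\det D^2u+\tau^2 ,
$$
so that \eqref{convex} reads $J\geq0$.

Each orientation preserving rigid motion of the plane lifts to an isometry of $\nil$ preserving $V$, under which $G$ transforms as a planar vector field. We translate and rotate solutions in this sense. Solutions differing by a constant are usually identified. The letter $K$ denotes constants that may change from line to line.

The difference $w=v-u$ of two solutions satisfies a linear elliptic equation with no zero order term, and $\nabla w=G_v-G_u$. Suppose that $w$ is not constant. A critical point $p$ of $w$ is called a \emph{tangency} of $u$ and $v$. The first nonzero term of the Taylor series of $w-w(p)$ is a homogeneous polynomial of some degree $n+1\geq2$, which is harmonic in suitable linear coordinates. We call $n$ the \emph{multiplicity}, so $n\geq2$ if and only if $D^2u(p)=D^2v(p)$. We will use the following standard facts.
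\begin{itemize}
\item[(T1)] The point $p$ is an isolated zero of $\nabla w$, of index $-n$. Hence tangencies persist, with the same total multiplicity, when $u$ and $v$ are replaced by solutions that are $C^1$-close to them near $p$.
\item[(T2)] Near $p$ there are $2n+2$ sectors, on which $w-w(p)$ has alternating signs. If the domain of $w$ is simply connected, the $n+1$ positive sectors lie in different components of $\{w>w(p)\}$. Otherwise a Jordan curve in $\{w\geq w(p)\}$ would enclose a negative sector, against the maximum principle.
\end{itemize}

\subsection{Complete translators}

Since $V$ is a Killing field, the mean curvature of a translator with second fundamental form $A$ satisfies
\begin{equation}\label{jacobi}
\Delta H+\langle V,\nabla H\rangle+\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big)H=0 .
\end{equation}
Therefore a complete mean convex translator either has $H>0$, or is minimal and tangent to $V$. In the second case it is a vertical plane. From now on all translators have $H>0$, so that $\Pi$ restricts to a local diffeomorphism on them.

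\begin{Lemma}\label{estimate}
There is $K=K(\tau)$ with the following property. If the closed intrinsic ball of radius $r\leq1$ about $p\in\mm$ is compact, then $|A|\leq K/r$ and $|d\nu|\leq KH/r$ at $p$.
\end{Lemma}
\proof
The bound on $|A|$ follows from the usual blow-up argument (see \cite{RST}). If it failed, rescaling at suitable points of large curvature would give a complete, two-sided, non-flat minimal surface of $\RR^3$. By \eqref{jacobi} and the Harnack inequality, $H$ divided by its value at the base point would converge to a positive Jacobi field. The limit would be stable, hence a plane \cite{FS}, a contradiction. With the curvature bounded, the Harnack and Schauder estimates for \eqref{jacobi} give $|\nabla\log H|\leq K/r$.

We have $|d\nu|\leq|A|+K$, so it remains to consider the case $H\leq1/\sqrt2$. Rotate so that $G=(\rho,0)$ at $p$, with $\rho\geq1$. At this point
$$
\frac{|d\nu|^2}{H^2}=\frac{\alpha_x^2}{W^4}+\frac{\alpha_y^2}{W^2}+\frac{\beta_x^2}{W^2}+\beta_y^2,\qquad
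\frac{\alpha_x^2}{W^4}+\frac{\alpha_y^2}{W^2}=\frac{W^2}{\rho^2}|\nabla\log H|^2 .
$$
By \eqref{system}, $\beta_x=\alpha_y-2\tau$ and $\beta_y=1-\alpha_x/W^2$. The bound follows.
\cvd

Let $D\subset\RR^2$ be open and convex. We say that $\mm$ is \emph{complete over $D$} if $\Pi(\mm)\subset D$ and every divergent path of $\mm$ that projects into a compact subset of $D$ has infinite length. For $D=\RR^2$ this is ordinary completeness.

A unit vector $e$ of the plane lifts to a tangent vector of length $\sqrt{1+(G\cdot e)^2}$. So Lemma \ref{estimate} gives, in the coordinates $(x,y)$,
\begin{equation}\label{lip}
|\partial_e\nu|\leq Kf_e,\qquad|\partial_e\log f_e|\leq K,\qquad\text{where } f_e=\sqrt{H^2+(\nu\cdot e)^2}\leq1 .
\end{equation}
Here $K$ is uniform over compact subsets of $D$, and it depends only on $\tau$ if $D=\RR^2$. For surfaces of constant mean curvature, results like the next one are in \cite{DH,MR}.

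\begin{Proposition}\label{structure}
Let $\mm$ be complete over $D$. Then $\mm$ is the graph of a solution $u$ on a convex open set $\Omega$. The Gauss map extends to a locally Lipschitz map on $\overline\Omega\cap D$, with $H=0$ on $\partial\Omega\cap D$. Each component of $\partial\Omega\cap D$ is the intersection of $D$ with a line, and along it one of the following holds, locally uniformly:
\begin{itemize}
\item[1)] $u\to+\infty$ and $G/W$ tends to the outer unit normal (a \emph{positive side});
\item[2)] $u\to-\infty$ and $G/W$ tends to the inner unit normal (a \emph{negative side}).
\end{itemize}
In particular a complete translator is a graph over the plane, a half-plane or a strip.
\end{Proposition}
\proof
Suppose that a piece of $\mm$ is a graph over a convex open set $T$. By \eqref{lip}, $\nu$ extends to a locally Lipschitz map on $\overline T\cap D$. Moreover, along a segment of $\overline T\cap D$ with direction $e$, the function $f_e$ vanishes either identically or nowhere. Let $q\in\partial T\cap D$. If $H(q)>0$, the slope is bounded near $q$, and by completeness the graph continues in $\mm$ across $q$. If $H(q)=0$, let $\ell$ be the line through $q$ orthogonal to $\nu(q)$. Then $H=0$ on $\ell\cap\overline T\cap D$, and so $\ell$ is a supporting line of $T$.

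Fix $p\in\mm$. Say that $p'$ is \emph{joined} to $p$ if the segment from $\Pi(p)$ to $\Pi(p')$ lifts to a path from $p$ to $p'$. The set of such points is open. If it is not closed, there is a lifted segment $\sigma:[0,1]\to\mm$ such that $\sigma(t)$ is joined to $p$ exactly for $t<1$. By uniqueness of lifts, $\Pi(p)$, $\Pi(\sigma(0))$ and $\Pi(\sigma(1))$ are not collinear. The lifts form a graph over the open triangle $T$ with these vertices. If $H$ vanished inside the edge from $\Pi(p)$ to $\Pi(\sigma(1))$, this edge would lie on $\ell$, and we would get $H(p)=0$. So $H>0$ on $\overline T$ and the edge lifts, a contradiction. Hence any two points are joined, and $\mm$ is a graph over a convex set $\Omega$.

Now take $T=\Omega$. On $\partial\Omega\cap D$ we have $H=0$, and $\nu$ is orthogonal to the tangent $e$ wherever this exists. Thus $f_e=0$ almost everywhere along the boundary. Integrating \eqref{lip} along homothetic copies of a boundary arc and passing to the limit, we see that $\nu$ is locally constant on $\partial\Omega\cap D$. So its components are straight. Near each of them $G/W$ tends to a fixed unit normal, and $W\geq1/(K\,\mathrm{dist}(\cdot,\partial\Omega))$. Integration gives $u\to\pm\infty$.
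\cvd

For a bounded convex polygon $Q\subset\Omega$ with outer normal $n$, \eqref{system} gives the flux formula
\begin{equation}\label{flux}
\int_QH\,dx\,dy=\int_{\partial Q}\frac{G\cdot n}{W}.
\end{equation}
The integrand on the right lies in $[-1,1]$. It equals $1$ on positive sides and $-1$ on negative sides.

\begin{Lemma}\label{compact}
Let $u_k$ be solutions complete over $D_k$, and suppose that each compact subset of $D$ lies in $D_k$ for large $k$. Let $q_k\to q\in D$ with $G_{u_k}(q_k)$ bounded. Then a subsequence of $u_k-u_k(q_k)$ converges, smoothly on compact subsets of a domain $\Omega\ni q$, to a solution on $\Omega$ that is complete over $D$. The limit can be taken complete if the intrinsic distance from the point over $q_k$ to the boundary of the graph tends to infinity.
\end{Lemma}
\proof
The curvature bound of Lemma \ref{estimate} gives a smooth limit of the pointed surfaces, which is complete over $D$ (or complete, in the last case). The limit has $H>0$ by the bound on $\nabla\log H$. It is a graph by Proposition \ref{structure}.
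\cvd

\subsection{Some technical results}

\begin{Lemma}\label{dirichlet}
Let $D$ be a bounded convex domain and $f\in C^\infty(\RR^2)$. There is a unique solution on $D$ which is Lipschitz on $\overline D$ and equals $f$ on $\partial D$. If $D$ lies in a fixed disc, the Lipschitz constant is bounded in terms of the $C^2$-norm of $f$ on that disc.
\end{Lemma}
\proof
By exhaustion we may take $D$ smooth. By \cite[Theorem 13.8]{GT} it is enough to bound in $C^1$ the solutions of $a^{ij}(G)u_{ij}=\sigma$ with boundary values $\sigma f$, for $\sigma\in[0,1]$. Since $\mathrm{tr}\,a\geq1$, the maximum of $u$ and the minimum of $u-(x^2+y^2)/2$ are attained on $\partial D$.

Let $d$ be the distance from a supporting line and $h=\mu\log(1+d/\varepsilon)$. We have $h''=-(h')^2/\mu$ and $a\geq W^{-2}I$. Choose first $\mu$, then $d_0$, and then $\varepsilon$ small enough. Then $\sigma f\pm h$ are barriers on $\{d<d_0\}$, which bounds the gradient on $\partial D$.

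Finally, the functions $\alpha-2\tau y$ and $\beta+2\tau x$ have gradients $\partial_xG$ and $\partial_yG$. Differentiating $a^{ij}(G)\partial_iG_j=\sigma$, we see that both satisfy the maximum principle.
\cvd

The next proof adapts Trudinger's argument for the weak maximum principle \cite[Theorem 8.1]{GT}.

\begin{Lemma}\label{exceptional}
Let $u,v$ be solutions on a bounded domain $U$, one of them with bounded slope. If $\limsup(v-u)\leq0$ at all but finitely many points of $\partial U$, then $v\leq u$.
\end{Lemma}
\proof
Otherwise put $w=v-u$ and replace $U$ by a component of $\{w>0\}$. By the strong maximum principle $w$ does not attain its supremum. So the area $\mu_k$ of $\{w>k\}$ tends to $0$ as $k\uparrow\sup w$. Let $m=\min(|\nabla w|,1)$ and $\Xi=G_v/W_v-G_u/W_u$. Since one slope is bounded, for some $c>0$ we have
$$
|\Xi|\leq2,\qquad\Xi\cdot\nabla w\geq c\,m|\nabla w|,\qquad|\mathrm{div}\,\Xi|=|H_v-H_u|\leq m .
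$$
For $0<k<\sup w$ and $L>0$, let $f=\min((w-k)_+,L)$, extended by zero, and let $E=\int m|\nabla f|$. We test $\mathrm{div}\,\Xi$ against $f\zeta$, where the cutoff $\zeta$ vanishes near the exceptional points and $\int|\nabla\zeta|\to0$. This gives $cE\leq\int fm$.

Let $\mu'$ be the area of $\{w\geq k+L\}$. By the Sobolev inequality and the definition of $m$,
$$
\|f\|_2\leq\|\nabla f\|_1\leq E+\sqrt{\mu_kE},\qquad\int_{\{w>k\}}m^2\leq\min(\mu_k,E+\mu').
$$
Hence $cE\leq2\sqrt{\mu_k}\,E+\sqrt{\mu_k\mu'E}$. Fix $k$ with $4\sqrt{\mu_k}\leq c$. Then $E\leq\mu'/4$, which tends to $0$ as $L\to\infty$. But $E$ is positive and nondecreasing in $L$, a contradiction.
\cvd

\section{Tilted grim reapers}

Fix a unit vector $e$ and rotate the coordinates so that $e=(1,0)$. For a solution $u$ we define $s$, $C$ and $\theta\in(-\frac\pi2,\frac\pi2)$ by
$$
\alpha=\sinh s,\qquad C=\cosh s,\qquad\beta=C\tan\theta,
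$$
and we set
$$
\delta=s-2\tau\theta,\qquad\varphi=\alpha-2\tau y .
$$
We write $\delta_e$ when the direction matters. Note that
\begin{equation}\label{close}
|\delta_e-\sinh^{-1}(G\cdot e)|<\pi\tau .
\end{equation}
The map $G\mapsto(\delta,\theta)$ is a diffeomorphism of $\RR^2$ onto $\RR\times(-\frac\pi2,\frac\pi2)$, with Jacobian $W^{-2}$. Since $W=C/\cos\theta$ and $G/W=(\tanh s\cos\theta,\sin\theta)$, the system \eqref{system} becomes
\begin{equation}\label{new}
\theta_y=\frac1C-\frac{s_x}{C^2}+\tanh s\,\tan\theta\;\theta_x,\qquad
s_y=\frac{2\tau}C+\tanh s\,\tan\theta\;s_x+\frac{\theta_x}{\cos^2\theta}.
\end{equation}
Substituting in $J/W^2=\delta_x\theta_y-\delta_y\theta_x=s_x\theta_y-s_y\theta_x$, we obtain the identity
\begin{equation}\label{key}
\frac{\delta_x}{C}=\frac{J}{W^2}+\frac{s_x^2}{C^2}+\frac{\theta_x^2}{\cos^2\theta}.
\end{equation}

If $\partial_xG\equiv0$, then \eqref{new} says that $\delta$ and $\varphi$ are constant and $\theta_y=1/C$. Conversely, for any constants $(\varphi,\delta)$ the relation $\sinh(\delta+2\tau\theta)=\varphi+2\tau y$ defines a complete solution on the strip $y_-<y<y_+$, where
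\begin{equation}\label{walls}
y_\pm=\frac{\sinh(\delta\pm\pi\tau)-\varphi}{2\tau},\qquad y_+-y_-=2b_0\cosh\delta,\qquad b_0=\frac{\sinh(\pi\tau)}{2\tau}.
\end{equation}
These are the tilted grim reapers of \cite{Pi}, and $2b_0=\Delta_{\lambda,0}$. We call them the \emph{grim reapers with axis $e$}. For $b\geq b_0$ define $\delta_b\geq0$ by $b=b_0\cosh\delta_b$. The strip $\{|y|<b\}$ carries the grim reapers $\Gamma_\pm$ with $\delta=\pm\delta_b$, and no others.

Given a solution $u$ and a point $p$, exactly one grim reaper with axis $e$ has the same slope as $u$ at $p$. Its constants are $(\varphi(p),\delta(p))$. We call it the \emph{tangent grim reaper}, and we regard $y_\pm$ as functions of $p$.

\begin{Lemma}\label{open}
Let $u$ be a solution.
\begin{itemize}
\item[1)] If $u$ is not a piece of a grim reaper with axis $e$, then the map $(\varphi,\delta)$ is open. In particular $\delta$, $y_+$ and $y_-$ have no local extrema.
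\item[2)] If $u$ is not a piece of a grim reaper and $J(p)=0$, then $u$ has a tangency of multiplicity at least $2$ with a grim reaper at $p$. Moreover $J$ takes both signs near $p$.
\end{itemize}
\end{Lemma}
\proof
Part $1)$ follows from (T1): the tangency with the tangent grim reaper persists when its constants are perturbed.

For part $2)$, choose $e$ with $\partial_eG(p)=0$, and let $\Gamma$ be the tangent grim reaper with axis $e$. By \eqref{new}, $DG_u(p)=DG_\Gamma(p)$, so the multiplicity $n$ is at least $2$. Let $F$ be the leading homogeneous term of $u-\Gamma$, of degree $n+1$, and let $r$ be the distance from $p$. Let $\xi\neq0$ be the gradient of $\delta$, as a function of $G$, at $G(p)$. Then $\delta_x=\partial_x\partial_\xi F+O(r^n)$, while $s_x^2+\theta_x^2=O(r^{2n-2})$. By \eqref{key},
$$
\frac{CJ}{W^2}=\partial_x\partial_\xi F+O(r^n).
$$
In suitable linear coordinates $\partial_x\partial_\xi F$ is a nonzero homogeneous harmonic polynomial of degree $n-1\geq1$. Hence it takes both signs.
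\cvd

\begin{Lemma}\label{strip}
Let $u$ be a complete solution on $\Omega$.
\begin{itemize}
\item[1)] Suppose that $\Omega$ lies above its side $\{y=-b\}$. If $p_k\in\Omega$ have bounded $y$-coordinates and $H(p_k)\to0$, then $|\beta(p_k)|\to\infty$.
\item[2)] If $\Omega=\{|y|<b\}$, then both sides are positive. Moreover $G$ is bounded along a sequence of points with $x\to+\infty$, and along one with $x\to-\infty$.
\end{itemize}
\end{Lemma}
\proof
$1)$ Otherwise, along a subsequence, there are unit vectors $e_k$ orthogonal to $G(p_k)$ with second component at most $-\frac12$. The ray from $p_k$ in the direction $e_k$ reaches the side after a bounded length, and there $f_{e_k}\geq\frac12$. This contradicts \eqref{lip}, since $f_{e_k}(p_k)=H(p_k)\to0$.

$2)$ Apply \eqref{flux} to $(x_1,x_2)\times(-b,b)$. If both sides are positive, the integral of $H$ is at least $2(x_2-x_1)-4b$, and the last assertion follows.

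If they are not, then $\int_\Omega H\leq4b$. As $H$ is Lipschitz and vanishes on $\partial\Omega$, it tends to zero as the point leaves the compact subsets of $\Omega$. By part $1)$, $|\beta|\to\infty$. The complement of a compact rectangle in $\Omega$ is connected, so either $\beta\to+\infty$ or $\beta\to-\infty$. For $e=(0,1)$, by \eqref{close}, the function $\delta_e$ is then nonconstant and has an interior extremum. This contradicts Lemma \ref{open}.
\cvd

\section{Scherk-type surfaces}

Let $D_R$ be the disc of radius $R$ about the origin. A \emph{Scherk graph of radius $R$} is a solution, complete over $D_R$, whose domain is a quadrilateral inscribed in $D_R$ with alternately positive and negative sides.

\begin{Proposition}\label{count}
Let $v$ be a Scherk graph on $P$ and let $u$ be a complete solution on $\Omega$. Then $u$ and $v$ have at most one tangency, counted with multiplicity. If $\Omega$ is a strip and there is a tangency, then $\overline\Omega$ meets the closures of both positive sides of $P$.
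\end{Proposition}
\proof
Let $w=v-u$ on the convex polygon $Q=P\cap\Omega$, which we assume nonempty. Each slope is unbounded at the sides of its own domain, and $P\neq\Omega$, so $w$ is not constant. By (T1), a counterexample to either assertion remains one after a small translation of $u$. So we may assume that no vertex of $P$ lies on $\partial\Omega$.

By Lemma \ref{strip} all sides of $\Omega$ have the same sign. We assume that they are positive. Otherwise $\Omega$ is a half-plane, and the same argument applies to $-w$ and the negative sides of $P$.

Let $S,S'$ be the positive sides of $P$. Then $w\to+\infty$ along $S\cap\Omega$ and $S'\cap\Omega$, and $w\to-\infty$ along the other open edges of $Q$. Fix $t\in\RR$. Each of the segments $S\cap\Omega$ and $S'\cap\Omega$, if nonempty, has a connected one-sided neighborhood in $\{w>t\}$. So it determines one component of this set. We claim that there are no other components.

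Let $U$ be another one. Its closure contains no point of an open edge of $Q$. Consider a vertex $q$ of $Q$ where a side of $P$ crosses $\partial\Omega$. If this side of $P$ is negative, then $w\to-\infty$ at $q$, so $q\notin\overline U$. If it is positive, let $n_1,n_2$ be the outer normals of $P$ and $\Omega$ at $q$. Choose a vector $d$ with $d\cdot n_1>0>d\cdot n_2$. By Proposition \ref{structure}, $\partial_dw=(G_v-G_u)\cdot d>0$ near $q$. Starting from a point of $U$ close to $q$ and moving in the direction $d$, we would stay in $U$ until we reach $S\cap\Omega$ or $S'\cap\Omega$. So again $q\notin\overline U$.

Hence $\overline U$ meets $\partial Q$ at most in vertices of $P$ that lie in $\Omega$. Thus $G_u$ is bounded on $U$, and Lemma \ref{exceptional} gives $w\leq t$ on $U$. This contradiction proves the claim.

By the claim and (T2), a tangency $p$ has multiplicity one. Moreover both $S$ and $S'$ meet $\Omega$, and they determine the two components of $\{w>w(p)\}$. This proves the second assertion.

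Suppose that $p'$ is another tangency, with $w(p')\leq w(p)$. If $w(p')<w(p)$, these two components are joined through $p$ in $\{w>w(p')\}$. The latter set is then connected, against (T2). If $w(p')=w(p)$, each of the two components has a sector at $p$ and one at $p'$. We get a Jordan curve in $\{w\geq w(p)\}$ through $p$ and $p'$ which encloses a negative sector at $p$, against the maximum principle.
\cvd

We now produce Scherk graphs with prescribed $2$-jet. Let $\mathcal J$ be the set of $2$-jets at the origin that satisfy \eqref{pde}. It is diffeomorphic to $\RR^5$. Let $\mathcal P$ be the span of $1,x,y,x^2-y^2,xy$, and fix $f_0\in C^\infty(\RR^2)$. For $R>0$ and $f\in\mathcal P$, let $\Phi(R,f)\in\mathcal J$ be the jet of the solution on $D_R$ with boundary values $f_0+f$. By Lemma \ref{dirichlet} and interior estimates, $\Phi$ is continuous. Set
$$
\mathcal O=\{(R,\Phi(R,f)):R>0,\ f\in\mathcal P\}\subset(0,\infty)\times\mathcal J .
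$$

\begin{Proposition}\label{jets}
The set $\mathcal O$ is open. If $R>0$ and $(R,j)\in\partial\mathcal O$, then $j$ is the jet at the origin of a Scherk graph of radius $R$.
\end{Proposition}
\proof
A nonzero element of $\mathcal P$ restricts on $\partial D_R$ to a nonzero trigonometric polynomial of degree at most $2$. So it has at most four zeros and at most two arcs of positivity. Suppose that $\Phi(R,f)=\Phi(R,f')$ with $f\neq f'$. By (T2), the set where the difference of the two solutions is positive has at least three components. By the maximum principle each of them is adjacent to its own arc of positivity, which is impossible. So $\Phi(R,\cdot)$ is injective, and $\mathcal O$ is open by invariance of domain.

Now let $R_k\to R$ and $\Phi(R_k,f_k)\to j$, with $(R,j)\notin\mathcal O$. By continuity $|f_k|\to\infty$, and we may assume that $f_k/|f_k|\to\hat f\neq0$. By Lemma \ref{compact}, a subsequence of the corresponding solutions $u_k$ converges to a solution $v$ with jet $j$. It is complete over $D_R$ and has a convex domain $P$.

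We claim that $\hat f=0$ on $\overline P\cap\partial D_R$. Suppose that $q\in\partial D_R$ and $\hat f(q)>0$. For small $\eta>0$ let
$$
o=q-(2R+\eta)\frac qR,\qquad d(p)=|p-o|-2R .
$$
For large $k$, the set $\Lambda_k=D_{R_k}\cap\{d>0\}$ is a small crescent around $q$, on which $d<2\eta$. Let $n$ and $n^\perp$ be the radial and angular unit vectors about $o$. The function $h=\log d$ has slope $n/d+O(1)$. Hence $a(n,n)=O(d^2)$ and $a(n^\perp,n^\perp)=1+O(d^2)$, and
$$
a^{ij}(G_h)h_{ij}=\frac1{d\,|p-o|}+O(1).
$$
So $\log d$ is a subsolution on $\Lambda_k$ if $\eta$ is small. In the same way $-\log d$ is a supersolution.

For small $\eta$, the minimum $m_k$ of $f_0+f_k$ on the outer arc of $\Lambda_k$ tends to $+\infty$. By comparison $u_k\geq m_k+\log d$ on $\Lambda_k$. Hence $P$ misses $\{d>0\}$, and $q\notin\overline P$. If $\hat f(q)<0$ we use $-\log d$ instead. This proves the claim.

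By Proposition \ref{structure}, $P$ is therefore a triangle or a quadrilateral inscribed in $D_R$. Suppose that two adjacent sides have the same sign. Apply \eqref{flux} to the isosceles triangle with legs of length $\varepsilon$ on these sides. The left hand side is $O(\varepsilon^2)$, while the right hand side has absolute value at least $c\varepsilon$ for some $c>0$. So the signs alternate, and $P$ has four sides.
\cvd

\section{The Jacobian of the Gauss map}

\noindent\emph{Proof of Theorem \ref{main 1}.}
By Proposition \ref{structure}, $\mm$ is the graph of a complete solution $u$ over a convex domain. Part $2)$ follows from part $1)$ and Lemma \ref{open}. To prove part $1)$, suppose that $J<0$ at some point, which we move to the origin.

\medskip
\noindent\emph{Step 1: Scherk graphs of every radius.}
Let $j$ be the jet of $u$ at the origin, and choose $f_0$ equal to $u$ near the origin. Then $(R,j)\in\mathcal O$ for small $R$. By Propositions \ref{count} and \ref{jets}, $(R,j)$ never lies on $\partial\mathcal O$. So $(R,j)\in\mathcal O$ for all $R>0$.

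Let $a=a(G_u(0))$ and $B=D^2u(0)-\frac12a^{-1}$, so that $a^{ij}B_{ij}=0$. For $t\geq0$, let $j_t\in\mathcal J$ be obtained from $j$ by adding $tB$ to the Hessian. We have
$$
\det\big(D^2u(0)+tB\big)=\tfrac14\det a^{-1}+(1+t)^2\det B .
$$
This is negative for $t=0$, so $\det B<0$ and the determinant decreases to $-\infty$. By Lemma \ref{estimate}, $(R,j_t)\notin\mathcal O$ for $R\geq2$ and large $t$. Hence $(R,j_t)\in\partial\mathcal O$ for some $t$. By Proposition \ref{jets}, for every $R\geq2$ there is a Scherk graph $v_R$ of radius $R$ with
$$
G_{v_R}(0)=G_u(0),\qquad J_{v_R}(0)\leq J_u(0)<0 .
$$
By Lemma \ref{open} and Proposition \ref{count}, $J_{v_R}$ never vanishes, so it is negative everywhere.

Along a sequence $R\to\infty$, the $v_R$ converge to a complete solution $v$ on a domain $\Omega$, with $J_v\leq0$ and $J_v(0)<0$. From now on all quantities refer to $v$. By Lemma \ref{open}, $J<0$ everywhere. By (T1) and Proposition \ref{count},
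\begin{equation}\label{one}
v\text{ has at most one tangency with each grim reaper.}
\end{equation}

\noindent\emph{Step 2: the domain of $v$.}
Let $S_R,S_R'$ be the positive sides of $v_R$, and let $p\in\Omega$. For large $R$, consider the grim reaper tangent to $v_R$ at $p$ with axis parallel to $S_R$. By Proposition \ref{count} its closed strip meets the closure of $S_R$, and therefore contains $S_R$. The same holds for $S_R'$, with the axis parallel to $S_R'$.

For $p=0$ these strips have bounded width, by \eqref{close} and \eqref{walls}. So, along a subsequence, the chords $S_R$ and $S_R'$ converge to full lines $\ell$ and $\ell'$, which miss $\Omega$. The lines are parallel, because the chords are disjoint. They lie on opposite sides of the origin, because a ray from the origin meets the boundary of the quadrilateral only once.

Hence $\Omega$ is a strip parallel to $\ell$ and $\ell'$. After a rigid motion, $\Omega=\{|y|<b\}$, and we take $e=(1,0)$. Passing to the limit, the closed strip of the tangent grim reaper at any point of $\Omega$ contains $\ell$ and $\ell'$. Thus $y_-\leq-b$ and $y_+\geq b$. By Lemma \ref{open} these inequalities are strict:
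\begin{equation}\label{wide}
y_-<-b,\qquad y_+>b,\qquad b_0\cosh\delta>b\qquad\text{on }\Omega .
\end{equation}

\noindent\emph{Step 3: the contradiction.}
Let $(x_k,y_k)\in\Omega$ be points with $|x_k|\to\infty$ and bounded slope. A subsequence of the translates of $v$ by $(-x_k,0)$ converges to a complete solution $v'$, with domain contained in $\Omega$.

Suppose that $v'$ is not a grim reaper with axis $e$. Then its tangency with one of its tangent grim reapers persists along the sequence. That grim reaper is invariant under the translations we are using, so it has infinitely many tangencies with $v$, against \eqref{one}. Hence $v'$ is a grim reaper with axis $e$. By \eqref{wide} its strip contains $\Omega$, so it equals $\Omega$.

By Lemma \ref{strip} there is such a sequence with $x_k\to-\infty$. In particular $b\geq b_0$, and \eqref{wide} gives $|\delta|>\delta_b$ on $\Omega$. After a rotation by $\pi$ if necessary, we have
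\begin{equation}\label{above}
\delta>\delta_b\qquad\text{on }\Omega .
\end{equation}
So every limit $v'$ equals $\Gamma_+$.

Let $\{y=y_0\}$ be the line where $\theta=0$ on $\Gamma_+$, and let $H_0$ be the mean curvature of $\Gamma_+$ there. The limit values of $H(x,y_0)$ as $x\to-\infty$ form a connected subset of $\{0,H_0\}$, and this subset contains $H_0$. So $G(x,y_0)$ stays bounded, and the whole family of translates converges to $\Gamma_+$ at this end.

For $x$ very negative there is therefore a curve $y=\eta(x)$, with $\eta\to y_0$, along which $\theta=0$ and $\theta_y>0$. On it $\delta\to\delta_b$ as $x\to-\infty$, and
$$
\frac{d}{dx}\delta(x,\eta(x))=\frac{\delta_x\theta_y-\delta_y\theta_x}{\theta_y}=\frac{J}{W^2\theta_y}<0 .
$$
Thus $\delta<\delta_b$ on the curve, against \eqref{above}. This proves part $1)$.

\medskip
\noindent\emph{The converse.}
Every Scherk graph has $J<0$. Indeed $J$ does not vanish, as in Step 1. If it were positive, then by \eqref{key} $\delta_e$ would increase along a segment with direction $e$ ending orthogonally on a negative side, whereas $G\cdot e\to-\infty$ there.

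Now let $j\in\mathcal J$ have $J\geq0$. By the Cauchy--Kovalevskaya theorem it is the jet of a local solution, and we choose $f_0$ equal to this solution near the origin. By Proposition \ref{jets}, $(R,j)$ is never on $\partial\mathcal O$, so it lies in $\mathcal O$ for all $R$. We conclude by letting $R\to\infty$ and applying Lemma \ref{compact}.
\cvd

\section{Surfaces over a strip}

Let $u$ be a complete solution on $\Omega$. By Theorem \ref{main 1} and \eqref{key}, for every $e$ the function $\delta_e$ is nondecreasing along the lines with direction $e$. It is strictly increasing unless $u$ is a grim reaper. This is our substitute for the monotonicity of the gradient of a convex function. By \eqref{close},
\begin{equation}\label{mono}
\sinh^{-1}\big(G(p+te)\cdot e\big)\geq\sinh^{-1}\big(G(p)\cdot e\big)-2\pi\tau\qquad\text{for }t\geq0 .
\end{equation}
Moreover \eqref{new}, \eqref{key} and the Cauchy--Schwarz inequality give
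\begin{equation}\label{thetay}
\Big|\theta_y-\frac1C\Big|\leq\sqrt{\frac{\delta_x}{C}} .
\end{equation}
It is convenient to use $\tilde u=u-\tau xy$, whose gradient is $(\alpha-2\tau y,\beta)$. Translations in the $x$-direction act on $\tilde u$ by translating the variable.

\begin{Proposition}\label{ray}
Let $u$ be a complete solution on $\Omega$ and let $e=(1,0)$. Suppose that $\Omega$ contains a ray $\{x\geq0,\ y=y_0\}$ on which $\delta$ is bounded above. Then $\Omega$ is a strip parallel to $e$. As $t\to+\infty$, the translates of $u$ by $(-t,0)$ converge to a grim reaper defined on all of $\Omega$.
\end{Proposition}
\proof
Let $I$ be the projection of $\Omega$ to the $y$-axis. Let $I'\subset I''\subset I$ be compact intervals, with $y_0$ in the interior of $I'$ and $I'$ in the interior of $I''$. By convexity, $[x_0,\infty)\times I''\subset\Omega$ for some $x_0\geq0$. We first show that $\delta$ is bounded on $[x_0,\infty)\times I'$.

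Consider an oriented segment with unit direction $e'$. By \eqref{mono}, once $G\cdot e'$ exceeds $\sinh(2\pi\tau)$ it stays nonnegative. So on every segment in $[x_0,\infty)\times I''$ we have
$$
\tilde u\leq\max\{\text{values of $\tilde u$ at the endpoints}\}+K\cdot\text{length}.
$$
On the ray $\tilde u\leq K(1+x)$. Each point $(x,y)$ of $[x_0,\infty)\times I'$ lies on a segment joining a point of $\{x_0\}\times I''$ to a point $(x',y_0)$ with $x'\leq K(1+x)$. Hence $\tilde u\leq K(1+x)$ on $[x_0,\infty)\times I'$. By \eqref{mono}, this forces a uniform upper bound for $\alpha$ there. Since $\delta$ is monotone in $x$, it is bounded, and so $C\leq C_0$ on this half-strip.

It follows that $\delta(x,y)$ has a finite limit $\delta_\infty(y)$ as $x\to\infty$, and that $\delta_x$ is integrable on the half-strip. By \eqref{thetay}, for $y_1<y_2$ in $I'$,
\begin{equation}\label{average}
\liminf_{t\to\infty}\int_t^{t+1}\big(\theta(x,y_2)-\theta(x,y_1)\big)\,dx\geq\frac{y_2-y_1}{C_0}.
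\end{equation}
In particular, for large $t$ the set $[t,t+1]\times I'$ contains a point where $\theta$ is bounded away from $\pm\frac\pi2$, and so $G$ is bounded there.

Thus, along a subsequence of any sequence $t_k\to\infty$, the translates converge to a complete solution $u'$. It satisfies $\delta=\delta_\infty(y)$ and $J\geq0$, so $\partial_xG=0$ by \eqref{key}. Hence $u'$ is a grim reaper over a strip $\RR\times(y_-,y_+)$, with $(y_-,y_+)\subset I$.

Suppose that $y_+\in I$. We may assume that $y_+$ is interior to $I'$, and we fix $y_2>y_+$ in $I'$. For $y_1<y_+$ close to $y_+$, \eqref{average} gives
$$
\frac\pi2-\theta_{u'}(y_1)\geq\frac{y_2-y_+}{C_0}.
$$
This fails as $y_1\uparrow y_+$. In the same way $y_-\notin I$. So $I=(y_-,y_+)$ and $\Omega$ is this strip. The limit $u'$ is determined by the strip and by $\delta_\infty$, so the whole family converges.
\cvd

\noindent\emph{Proof of Theorem \ref{main 2}.}

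\noindent\emph{Step 1: the ends and the Gauss map.}
Let $u$ be a $\Delta$-wing on $\Omega=\{|y|<b\}$. By Lemmas \ref{strip} and \ref{compact}, $\delta$ is bounded along a sequence $(x_k,y_0)$ with $x_k\to+\infty$. By monotonicity it is bounded above on the line $\{y=y_0\}$, so Proposition \ref{ray} applies. After a rotation by $\pi$ it applies to the other end too.

The two limits are grim reapers over $\Omega$, and $\delta$ is strictly increasing in $x$. Hence $b>b_0$, the limit as $x\to\pm\infty$ is $\Gamma_\pm$, and $|\delta|<\delta_b$ on $\Omega$. This proves part $2)$ and the necessity of the condition on the width.

In particular $\alpha$ is bounded. Since $H\leq K(b-|y|)$ and both sides are positive, $\theta\to\pm\frac\pi2$ as $y\to\pm b$, uniformly in $x$. Therefore
$$
(\delta,\theta):\Omega\to(-\delta_b,\delta_b)\times\big(-\tfrac\pi2,\tfrac\pi2\big)
$$
is proper. As $J>0$, it is a covering map, hence a diffeomorphism. This proves part $3)$.

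\medskip
\noindent\emph{Step 2: uniqueness.}
Let $u_1,u_2$ be $\Delta$-wings on $\Omega$, with slopes $G_1,G_2$. Suppose that $G_1(p_1)=G_2(p_2)$ and $p_1-p_2=(x_0,y_0)$ with $y_0>0$. Let $\bar u$ be the translate of $u_2$ by $(x_0,y_0)$. Then $u_1$ and $\bar u$ are tangent at $p_1$.

On the boundary of a large compact rectangle in $\{y_0-b<y<b\}$ we have $\theta_1-\bar\theta>0$. Indeed, near the top $\theta_1\to\frac\pi2$, and near the bottom $\bar\theta\to-\frac\pi2$, while the other angle stays away from these values. Near the two ends the inequality holds because $\theta$ is strictly increasing in $y$ on $\Gamma_\pm$.

So the field $(\delta_1-\bar\delta,\theta_1-\bar\theta)$ has degree zero on this boundary. Its zeros are the tangencies of $u_1$ and $\bar u$. They have negative index by (T1), because $G\mapsto(\delta,\theta)$ preserves the orientation. This is a contradiction. The case $y_0<0$ is symmetric.

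It follows that $G_1(x,y)=G_2(x+h(x,y),y)$ for a smooth function $h$. At corresponding points,
$$
DG_1-DG_2=\partial_xG_2\otimes\nabla h .
$$
By \eqref{system} this matrix is symmetric and has zero trace with respect to the positive definite matrix $a$. As its rank is at most one, it vanishes. Since $J>0$ we have $\partial_xG_2\neq0$, so $h$ is constant. This proves uniqueness.

Finally, the rotation by $\pi$ about the origin maps $u_1$ to a $\Delta$-wing on $\Omega$, hence to a translate of $u_1$. So $G_1(x,y)=-G_1(h-x,-y)$ for some constant $h$. This is the invariance under the rotation by $\pi$ about the vertical line over $(h/2,0)$.

\medskip
\noindent\emph{Step 3: existence.}
Let $b>b_0$. In terms of $\tilde u$, equation \eqref{pde} reads
\begin{equation}\label{tilde}
a^{ij}\tilde u_{ij}-\frac{2\tau\alpha\beta}{W^2}=1,\qquad(\alpha,\beta)=(\tilde u_x+2\tau y,\tilde u_y).
\end{equation}
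Let $\tilde u_L$ be the solution on $(-L,L)\times(-b,b)$ with zero boundary values, given by Lemma \ref{dirichlet}. By uniqueness $\tilde u_L(-p)=\tilde u_L(p)$, so its slope vanishes at the origin. Constants are supersolutions of \eqref{tilde}, so $\tilde u_L\leq0$. By comparison,
$$
\tilde u_{L+|t|}(x+t,y)\leq\tilde u_L(x,y).
$$
Hence $\tilde u_L$ decreases, as $L\to\infty$, to a limit with values in $[-\infty,0]$ that does not depend on $x$.

Suppose that $\tilde u_L(0)$ stays bounded. By Lemma \ref{compact}, near the origin the limit is a solution that is complete over $\{|y|<b\}$. It does not depend on $x$ and has $G(0)=0$. So it is the grim reaper with $\delta=\varphi=0$, over the whole strip $\{|y|<b_0\}$. This is unbounded above, a contradiction.

Thus $\tilde u_L(0)\to-\infty$. By Lemma \ref{compact}, a subsequence of $\tilde v_L=\tilde u_L-\tilde u_L(0)$ converges to a complete solution $v$ with $G_v(0)=0$. Its domain is a strip contained in $\{|y|<b\}$. We show that it is the whole strip.

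The grim reaper over $\{|y|<2b\}$ with $\delta>0$ has the form $\tilde u=Mx+\gamma(y)$, with $M>0$ by \eqref{walls}. Using it as a lower barrier, we get
$$
\tilde u_L\geq-M(L-x)-K_0,
$$
with $K_0\geq0$ independent of $L$. Comparison on $(-L,L-t)\times(-b,b)$ then gives $\tilde u_L(x+t,y)\leq\tilde u_L(x,y)+Mt+K_0$ for $t>0$. By these two bounds and the symmetry, $\tilde v_L\leq M|x|+K_0$ on $\{y=0\}$ and on $\{x=\pm L\}$.

For $0\leq y<b$ consider
$$
F=K_0+M\sqrt{x^2+4M^2}+\mu\log\frac{b}{b-y}.
$$
For this function $|\alpha|\leq M+2\tau b$, $\beta\geq\mu/b$, $F_{xx}\leq\frac12$ and $F_{yy}=\beta^2/\mu$. So the left hand side of \eqref{tilde} is at most
$$
\frac12+\frac{1+\alpha^2+2\tau b|\alpha|}{\mu},
$$
which is less than $1$ for large $\mu$. By comparison $\tilde v_L\leq F$ on $(-L,L)\times(0,b)$, and a symmetric bound holds for $y<0$.

Hence $v$ is locally bounded above in $\{|y|<b\}$. Both of its sides are positive by Lemma \ref{strip}, so its domain is $\{|y|<b\}$. A grim reaper whose slope vanishes somewhere has $\delta=0$ and width $2b_0$. Therefore $v$ is a $\Delta$-wing.
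\cvd

\section{Half-planes and entire graphs}

\noindent\emph{Proof of Theorem \ref{main 3}.}
If the translator is not a vertical plane, it is the graph of a complete solution $u$ on a domain $\Omega$. If $\Omega$ is a strip, we are in case $2)$ or $3)$. So assume that $\Omega$ is the plane or a half-plane. Then $J>0$ by Theorem \ref{main 1}.

We claim that $G:\Omega\to\RR^2$ is proper. Fix $p_0\in\Omega$. For every unit vector $e$, the function $\delta_e(p_0+te)$ increases to $+\infty$ as $t$ tends to the end of its interval of definition. If this interval is infinite, this follows from Proposition \ref{ray}. If it is finite, the segment ends transversally on $\partial\Omega$, so $|G\cdot e|\to\infty$, and we conclude by monotonicity.

Given $L>0$ and $e_0$, there is thus $t_0$ such that $\delta_e(p_0+t_0e)>L$ for all $e$ near $e_0$. The inequality persists for $t>t_0$. By compactness of the circle and \eqref{close}, $|G|>\sinh(L-\pi\tau)$ outside a compact subset of $\Omega$. This proves the claim.

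As $J>0$, the map $G$ is a covering of $\RR^2$, hence a diffeomorphism. Equivalently, $\nu$ is a diffeomorphism onto the open upper hemisphere. Also $H=1/W$ tends to zero as the point leaves the compact subsets of $\Omega$.

It remains to exclude the half-plane. After a rigid motion we may assume that $G(0)=0$ and $\Omega=\{y>-b\}$, with $b>0$. By Lemma \ref{strip}, $|\beta|\to\infty$ as a point of $\{-b<y\leq b\}$ leaves the compact subsets of $\Omega$. The complement of a rectangle $[-L,L]\times[-b+\varepsilon,b]$ in this region is connected. So $\beta$ tends to a single limit, $+\infty$ or $-\infty$. Consequently
$$
|\beta(p)+\beta(-p)|\to\infty
$$
as $p$ leaves the compact subsets of the strip $\{|y|<b\}$.

Let $\bar u(p)=u(-p)$. This is a solution, with slope $-G(-p)$. On the strip, $w=u-\bar u$ has gradient $G(p)+G(-p)$. The second component does not vanish on the boundary of a large compact rectangle, so $\nabla w$ has degree zero there. On the other hand $\nabla w(0)=0$, and all zeros of $\nabla w$ have negative index by (T1). This contradiction shows that $\Omega=\RR^2$.
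\cvd

\begin{thebibliography}{HMW2}

\bibitem[BLT]{BLT} T. Bourni, M. Langford, G. Tinaglia, \emph{On the existence of translating solutions of mean curvature flow in slab regions}, Anal. PDE 13 (2020).

\bibitem[Bu]{Bu} A. Bueno, \emph{Invariant $\lambda$-translators in the Heisenberg group}, arXiv:2606.31641.

\bibitem[Da]{Da} B. Daniel, \emph{The Gauss map of minimal surfaces in the Heisenberg group}, Int. Math. Res. Not. (2011).

\bibitem[DH]{DH} B. Daniel, L. Hauswirth, \emph{Half-space theorem, embedded minimal annuli and minimal graphs in the Heisenberg group}, Proc. Lond. Math. Soc. 98 (2009).

\bibitem[FM]{FM} I. Fern\'andez, P. Mira, \emph{Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[FO]{FO} R. Finn, R. Osserman, \emph{On the Gauss curvature of non-parametric minimal surfaces}, J. Analyse Math. 12 (1964).

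\bibitem[FS]{FS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HIMW]{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'{\i}n, B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem[HMW1]{HMW1} D. Hoffman, F. Mart\'{\i}n, B. White, \emph{Scherk-like translators for mean curvature flow}, J. Differential Geom. 122 (2022).

\bibitem[HMW2]{HMW2} D. Hoffman, F. Mart\'{\i}n, B. White, \emph{Morse--Rad\'o theory for minimal surfaces}, J. Lond. Math. Soc. 108 (2023).

\bibitem[HuSi]{HuSi} G. Huisken, C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999).

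\bibitem[Il]{Il} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).

\bibitem[JS]{JS} H. Jenkins, J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966).

\bibitem[Ma]{Ma} J. M. Manzano, \emph{Dual quadratic differentials and entire minimal graphs in Heisenberg space}, arXiv:1708.06671.

\bibitem[MR]{MR} J. M. Manzano, M. M. Rodr\'{\i}guez, \emph{On complete constant mean curvature vertical multigraphs in $\mathbb E(\kappa,\tau)$}, J. Geom. Anal. 25 (2015).

\bibitem[Pi]{Pi} G. Pipoli, \emph{Invariant translators of the Heisenberg group}, arXiv:1811.04619.

\bibitem[RST]{RST} H. Rosenberg, R. Souam, E. Toubiana, \emph{General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. 84 (2010).

\bibitem[Sh]{Sh} L. Shahriyari, \emph{Translating graphs by mean curvature flow}, Geom. Dedicata 175 (2015).

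\bibitem[SX]{SX} J. Spruck, L. Xiao, \emph{Complete translating solitons to the mean curvature flow in $\RR^3$ with nonnegative mean curvature}, Amer. J. Math. 142 (2020).

\bibitem[Wa]{Wa} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. 173 (2011).

\end{thebibliography}

\end{document}
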